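\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{RMQ}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pf}[1]{\bigskip\noindent{\em Proof of #1}.}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\title{Berry--Esseen bounds without the logarithm for martingales, and the exact size of the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El Machkouri and Ouchti proved the rate $n^{-1/2}\log n$ in the central limit theorem for martingales whose conditional third moments are dominated by their conditional variances. Under weaker assumptions, we prove an exponential moment inequality of which their bound is a single term. For stationary sequences, the classical rate $n^{-1/2}$ holds for all $n$ outside a set whose reciprocals have a finite sum. We find the exact series test for the size of the exceptions, and a stationary sequence for which the logarithm is necessary. When the conditional variances are constant, the rate $n^{-1/2}$ holds on average under ordinary moments of order $p>3$, and this inequality fails for $p=3$.
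\end{abstract}

\section{Introduction and notations}
For sums of independent identically distributed variables with three moments, the error in the central limit theorem is $O(n^{-1/2})$, by the theorem of Berry and Esseen. Martingales behave differently. Suppose that all conditional variances equal one. With bounded moments of order $p$, the error can still be of order $n^{-(p-2)/(2p-2)}$; see Bolthausen \cite{B} for $p=3$ and Dedecker, Merlev\`ede and Rio \cite{DMR} for $p>2$. With bounded increments, Bolthausen \cite{B} showed that the worst rate is $n^{-1/2}\log n$. His upper bound was extended to conditional moment assumptions by Renz \cite{R}, El Machkouri and Ouchti \cite{EO} and Fan \cite{F}, and it is still the scalar benchmark in recent multivariate work \cite{SS}. The logarithm has been removed under additional assumptions on the conditional third moments, for instance that they vanish (see \cite{B}, \cite{R} and Wu, Ma, Sang and Fan \cite{WMSF}). The examples of Bolthausen and Renz are triangular arrays, each row being designed for one value of $n$. They do not tell us how often a given martingale can be so far from the normal law. This is the question studied here.

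Let $X=(X_1,\dots,X_n)$ be a martingale difference sequence on $(\Omega,\F,\mu)$ for a filtration $(\F_k)$, with $\F_0$ trivial. We write $E_k=E(\,\cdot\,|\F_k)$, $S_k=X_1+\dots+X_k$ and
$$
\sigma_k^2=E_{k-1}X_k^2,\qquad v_n^2=ES_n^2,\qquad V_n^2=v_n^{-2}\sum_{k=1}^n\sigma_k^2 .
$$
We put $\delta(Z)=\sup_x|\mu(Z\le x)-\Phi(x)|$ and $\Delta_n=\delta(S_n/v_n)$. As in \cite{EO}, $X$ belongs to the class $\M_n(\gamma)$ if
\begin{equation}\label{class}
E_{k-1}|X_k|^3\le\gamma_k\,\sigma_k^2\quad\text{a.s.},\qquad 1\le k\le n.
\end{equation}
This implies $\sigma_k\le\gamma_k$. The letters $c,C$ denote positive constants, which are absolute unless we say otherwise, and $[x]$ is the integer part of $x$. The result to be improved is the following.

\medskip\noindent
\textbf{Theorem (El Machkouri and Ouchti \cite{EO}; Fan \cite{F})}
{\em If $X\in\M_n(\gamma)$, $V_n^2=1$ a.s. and $u=\max_k\gamma_k\le v_n/2$, then}
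$$
\Delta_n\le C\,\frac{u}{v_n}\log\frac{v_n}{u}\le C\,\frac{u\log n}{v_n}.
$$
The bound with $\log n$ is the main theorem of \cite{EO}, and the sharper one is due to Fan.

We shall average the error over the starting point of the sum. In the stationary case this amounts to averaging over $n$, and the sum itself is not modified, in contrast with the randomly weighted martingales of \cite{DMPS}. The terms which produce the logarithm cancel in this average.

Several of our tools are borrowed. We use Lindeberg's method with Gaussian smoothing, a self-bounding inequality and a change of time, all in the spirit of \cite{B} and Grama and Haeusler \cite{GH}. Large jumps are controlled by a polynomial weight, as in \cite{F}. Our examples use a third moment which depends on the past, as Bolthausen's does.

\section{Main Results}
Let $R_k=E_k(S_n-S_k)^2$. In place of $V_n^2=1$ we assume that, for some $u\ge\max_k\gamma_k$,
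\begin{equation}\label{V}
R_{k-1}-u^2\le R_k\le\min_{0\le i<k}R_i+u^2\quad\text{a.s.},\qquad 1\le k\le n.
\end{equation}
If $V_n^2=1$ a.s., then $R_k=v_n^2-\sum_{i\le k}\sigma_i^2$, so that (\ref{V}) holds with $u=\max_k\gamma_k$. Suppose that $u\le v_n$, put $q=[v_n^2/u^2]$, and define
$$
\tau(m)=\min\Big\{k\ge0:\ R_k\le\frac mq\,v_n^2\Big\},\qquad
\Delta_{n,m}=\delta\bigg(\frac{S_n-S_{\tau(m)}}{v_n\sqrt{m/q}}\bigg).
$$
Thus $\Delta_{n,m}$ is the error for the final part of the sum which carries about a fraction $m/q$ of the variance, and $\Delta_{n,q}=\Delta_n$.

\begin{Th}\label{T1}
There is an absolute constant $c>0$ such that, if $X\in\M_n(\gamma)$ satisfies $(\ref{V})$ with $\max_k\gamma_k\le u\le v_n$, then
$$
\frac1q\sum_{m=1}^{q}\exp\big(c\sqrt m\,\Delta_{n,m}\big)\le2 .
$$
\end{Th}

\begin{RMQ}{\em
The term $m=q$ alone gives $\Delta_n\le\log(2q)/(c\sqrt q)$, which contains the theorem quoted above. The whole sum shows that $\Delta_{n,m}\le\lambda/\sqrt m$ except for a proportion at most $2e^{-c\lambda}$ of the values of $m$.}
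\end{RMQ}

By a stationary sequence we mean $X_k=X_0\circ T^k$, $k\in\Z$, where $T$ is invertible and preserves $\mu$, with a filtration $\F_k=T^{-k}\F_0$. Here $\F_0$ is no longer trivial. Let $\sigma^2=EX_0^2>0$. We assume that, for some number $\gamma$,
\begin{equation}\label{stat}
E_0|X_1|^3\le\gamma\,E_0X_1^2\qquad\text{and}\qquad\sup_{n\ge1}\big|E_0S_n^2-n\sigma^2\big|\le\gamma^2\qquad\text{a.s.}
\end{equation}
The second condition is automatic if $V_n^2=1$ for all $n$. Conditions of this type were used for the $L^1$ distance by Dedecker and Rio \cite{DR}. Let $I_j=\{2^j,\dots,2^{j+1}-1\}$ and, for a nonnegative sequence $\lambda=(\lambda_n)_{n\ge1}$, put
$$
\W(\lambda)=\sum_{j\ge0}\bigg(2^{-j}\sum_{n\in I_j}\big(e^{\lambda_n}-2\big)_+\bigg)^{1/2}.
$$

\begin{Th}\label{T2}
There is an absolute constant $c>0$ such that, for every stationary martingale difference sequence satisfying $(\ref{stat})$, the numbers $\lambda_n=c\,\sigma\sqrt n\,\Delta_n/\gamma$ satisfy $\W(\lambda)\le1$.
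\end{Th}

Keeping only the $n$ for which $\lambda_n\ge\log3$, we obtain the following.

\begin{Cor}\label{C1}
Under $(\ref{stat})$ we have
$$
\Delta_n\le\frac{C\gamma}{\sigma\sqrt n}
$$
for all $n$ outside a set $\mathcal B$ such that $\sum_j(2^{-j}|\mathcal B\cap I_j|)^{1/2}\le1$. In particular $\sum_{n\in\mathcal B}1/n\le1$.
\end{Cor}

Theorem \ref{T2} has a converse.

\begin{Th}\label{T3}
Let $\lambda$ be nonnegative and nonincreasing on each $I_j$, with $\W(\lambda)<\infty$. There is a stationary ergodic martingale difference sequence, with values in $\{0,\pm1,\pm2\}$ and with $\sigma_k^2=1$ a.s., such that $\Delta_n\ge c\lambda_n/\sqrt n$ for all large $n$.
\end{Th}

\begin{RMQ}{\em
Up to constants and to the order of the terms within each $I_j$, Theorems \ref{T2} and \ref{T3} describe exactly how large the sequence $(\sqrt n\Delta_n)$ can be. They do not locate the exceptional integers inside $I_j$. Taking $\lambda_n=\frac12\log n$ on the powers of two and $\lambda_n=0$ elsewhere gives one stationary sequence with $\Delta_n\ge c\,n^{-1/2}\log n$ infinitely often. We know of no earlier stationary example. So the exceptional set cannot be dropped from Corollary \ref{C1}, and the exponential in Theorem \ref{T1} cannot be replaced by a function growing faster than all exponentials.}
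\end{RMQ}

\noindent\textbf{Example}. Let $X_k=\varepsilon_k\psi(\varepsilon_{k-1},\dots,\varepsilon_{k-d})$, where $\psi$ is bounded and the $\varepsilon_k$ are i.i.d., centered and in $L^3$. Since $E_0X_k^2=\sigma^2$ for $k>d$, condition (\ref{stat}) holds for some $\gamma$, and (\ref{V}) holds with $u=2\gamma$. In general $V_n^2-1$ is of order $n^{-1/2}$ here, so the bounds of \cite{EO,F,M}, which contain a term $\|V_n^2-1\|_p^{p/(2p+1)}$, give nothing better than $n^{-1/4}$.

\medskip
If only the mean error is of interest, condition (\ref{class}) can be removed.

\begin{Th}\label{T4}
{\em(i)} Let $p>3$. If $\sigma_k^2=1$ a.s. and $E|X_k|^p\le\beta$ for $1\le k\le n$, then
$$
\frac1n\sum_{m=1}^n\sqrt m\;\delta\Big(\frac{S_n-S_{n-m}}{\sqrt m}\Big)\le C(p,\beta).
$$
For a stationary sequence this reads $n^{-1}\sum_{m\le n}\sqrt m\,\Delta_m\le C(p,\beta)$.

\noindent{\em(ii)} No such inequality holds for $p=3$. For every $K$ there are an integer $N$ and a bounded stationary ergodic martingale difference sequence, with $\sigma_k^2=1$ a.s. and $E|X_1|^3\le4$, such that $\Delta_n\ge K/\sqrt n$ for $N\le n\le2N$.
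\end{Th}

The proofs rest on three lemmas, which need some notation. Let $\phi_t$ and $\Phi_t$ be the density and the distribution function of $\mathcal N(0,t)$. Put $P_tf=\phi_t*f$, $P_0f=f$ and
$$
w_t(x)=t^{-1/2}\big(1+|x|/\sqrt t\big)^{-3/2}.
$$
We use freely that $\partial_t\phi_t=\phi_t''/2$, that $\int w_t=4$, that $w_s$ and $w_t$ are comparable when $s$ and $t$ are, and that
\begin{gather*}
|\phi_t^{(i)}|\le Ct^{-i/2}w_t\quad(i\le4),\qquad w_t*w_t\le Cw_t,\qquad w_t\le Cw_t*\phi_s\quad(s\le2t),\\
w_t(x+y)\le(1+|y|/\sqrt t)^{3/2}w_t(x).
\end{gather*}

A martingale difference sequence $(Y_k)$ in $L^3$, with arbitrary $\F_0$, is called {\em normalized} if there is an adapted sequence $(e_k)_{k\ge0}$ such that
$$
0\le e_k\le1,\qquad E_{k-1}(Y_k^2+e_k)=1+e_{k-1}.
$$
Put $M_k=Y_1+\dots+Y_k$ and $\rho_k=1+E_{k-1}|Y_k|^3$. The sequence is {\em regular} if moreover $\rho_k\le C_0$ a.s. Constants may depend on $C_0$, which will be absolute except in the proof of Theorem \ref{T4}.

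Let $Z$ be an independent standard normal variable. Let $\nu_k$ be the conditional law of $Y_k+\sqrt{e_k}Z$ given $\F_{k-1}$, minus the law $\mathcal N(0,1+e_{k-1})$. This signed measure annihilates $1,z,z^2$, and it satisfies $\int z^2d|\nu_k|\le C$ and $\int|z|^3d|\nu_k|\le C\rho_k$. Define the $\F_{k-1}$-measurable convolution operator
$$
L_kf(y)=\int\!\!\int_0^z(z-x)f(y+x)\,dx\,\nu_k(dz).
$$
By Taylor's formula, $L_kf''(y)=E_{k-1}P_{e_k}f(y+Y_k)-P_{1+e_{k-1}}f(y)$ when $f$ is smooth and $f,f',f''$ are bounded. Telescoping gives Lindeberg's identity
\begin{equation}\label{lind}
E_mP_{e_k}f(M_k)-P_{k-m+e_m}f(M_m)=\sum_{l=m+1}^kE_m\,L_lP_{k-l}f''(M_{l-1}),
\end{equation}
in which $f$ may be random and $\F_m$-measurable. Finally, for $r>0$ and for a random function $f$, put
\begin{gather*}
a_k(r)=\frac16\int_{|z|\le r}z^3\,d\nu_k,\qquad
b_k(r)=\int|z|^3\min\Big(\frac{|z|}r,\frac r{|z|}\Big)^{1/2}d|\nu_k|,\\
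\|f\|_{(p)}=\Big(E\int|f(x)|^p\,dx\Big)^{1/p}.
\end{gather*}

\begin{Lem}\label{L1}
For a normalized sequence, $t>0$ and $0\le i\le3$,
\begin{gather}
|L_k\phi_t-a_k(r)\phi_t'|\le Cb_k(r)\,t^{-1/2}w_t\qquad\text{if }r^2/2\le t\le2r^2,\label{k1}\\
|L_k\phi_t^{(i)}|\le C\rho_k\,t^{-(i+1)/2}w_t,\label{k2}\\
|L_k\phi_t'|\le Ct^{-1/2}w_t.\label{k3}
\end{gather}
\end{Lem}

\begin{Lem}\label{L2}
For a regular sequence, $m\le k$, $t\ge1$ and $x\in\R$,
\begin{gather}
E_mw_t(M_k-x)\le C(k-m+t)^{-1/2},\label{conc}\\
\big|E_m\phi_{t+e_k}(M_k-x)-\phi_{k-m+t+e_m}(M_m-x)\big|\le Ct^{-1/2}(k-m+t)^{-1/2}.\label{llt}
\end{gather}
\end{Lem}

The third lemma expresses the cancellation between different starting points.

\begin{Lem}\label{L3}
Consider a normalized sequence with $E\rho_k\le C_0$ for all $k$. Let $A$ be a nonempty subset of $\{N+1,\dots,2N\}$, and let $\epsilon_m=\pm1$ and $z_m\in\R$ be deterministic. For $t\ge1$, the function
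\begin{equation}\label{ft}
f_t(x)=\frac1{|A|}\sum_{m\in A}\epsilon_m\,\phi_{t/2}'(x-M_m-z_m)
\end{equation}
is the sum of two $\F_{2N}$-measurable functions $f_{t,1},f_{t,2}$ such that
$$
\|f_{t,1}\|_{(1)}\le C(t^{-1}+N^{-1/2}),\qquad\|f_{t,2}\|_{(2)}\le C|A|^{-1/2}t^{-1/4}.
$$
\end{Lem}

We also use two classical results. Rosenthal's inequality (\cite{HH}, Theorem 2.12) states that $E|S_n|^3\le CE(\sum\sigma_k^2)^{3/2}+C\sum E|X_k|^3$; we apply it conditionally. The martingale invariance principle \cite{DuR} implies that, for a uniformly bounded array of martingale differences with unit conditional variances, $(S_{[r^2t]}/r)_{t\ge0}$ converges in law to a Brownian motion $(B_t)$ as $r\to\infty$.

\section{Proofs}
{\em Proof of Theorem \ref{T1}}. Let $N=2^j$, and consider first a normalized sequence of length $3N$ with $E\rho_k\le C_0$. For $N<m\le2N$ put
$$
D_m=\sqrt N\;\delta\Big(\frac{M_{3N}-M_m}{\sqrt{3N-m}}\Big).
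$$
Note that $3N-m$ runs through $I_j$. Choose $z_m$ and $\epsilon_m=\pm1$ such that
$$
D_m\le1+\epsilon_m\sqrt N\big(\mu(M_{3N}-M_m>z_m)-\Phi_{3N-m}(-z_m)\big).
$$
We have $|\ind{y>0}-\Phi_{1+e_{3N}}(y)|\le Cw_1(y)$ and $|\Phi_{3N-m+1+e_m}-\Phi_{3N-m}|\le C/N$. Apply (\ref{lind}) between $m$ and $3N$ to $f=\Phi_1(\cdot-M_m-z_m)$. The expectation of its right side is
$$
\sum_{t=1}^{3N-m}E\,L_{3N-t+1}\phi_t'(M_{3N-t}-M_m-z_m),
$$
and by (\ref{k2}) the terms with $t>N/2$ contribute $O(N^{-1/2})$. We average over a set $A$ of $\theta N$ values of $m$. With $f_t$ given by (\ref{ft}), we get
\begin{equation}\label{master}
\frac1{|A|}\sum_{m\in A}D_m\le C+\frac{C\sqrt N}{|A|}\sum_{m\in A}Ew_1(M_{3N}-M_m-z_m)+\sum_{1\le t\le N/2}\frac{\Lambda_t(f_t)}t,
\end{equation}
where
$$
\Lambda_t(f)=t\sqrt N\,E\,L_{3N-t+1}P_{t/2}f(M_{3N-t}).
$$

Now let the sequence be regular. The middle term of (\ref{master}) is bounded, by (\ref{conc}). If $f$ is $\F_{2N}$-measurable, $l\ge2N$, $s\ge1$ and $l-2N+s\ge N/2$, then (\ref{conc}) and the inequality $(w_s*|f|)^2\le4w_s*f^2$ give
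\begin{equation}\label{transfer}
\|(w_s*|f|)(M_l)\|_p\le CN^{-1/(2p)}\|f\|_{(p)},\qquad p=1,2.
\end{equation}
Together with (\ref{k2}), this yields
$$
|\Lambda_t(f)|\le Ct^{1/2}\min\big(\|f\|_{(1)},\,N^{1/4}\|f\|_{(2)}\big).
$$
Since $\|f_t\|_{(1)}\le Ct^{-1/2}$, and by Lemma \ref{L3}, we obtain
\begin{equation}\label{three}
\begin{gathered}
|\Lambda_t(f_t)|\le C,\qquad|\Lambda_t(f_{t,1})|\le C\big(t^{-1/2}+(t/N)^{1/2}\big),\\
|\Lambda_t(f_{t,2})|\le C\theta^{-1/2}(t/N)^{1/4}.
\end{gathered}
\end{equation}
Use the first bound for $t>\theta^2N$ and the other two for $t\le\theta^2N$. Then (\ref{master}) is at most $C\log(e/\theta)$. As $A$ is arbitrary, the $l$-th largest of the $D_m$ is at most $C\log(eN/l)$. Hence, for a small $c$,
\begin{equation}\label{block}
\sum_{N<m\le2N}e^{cD_m}\le\sum_{l=1}^N(eN/l)^{1/2}\le4N.
\end{equation}

It remains to turn $X$ into a regular sequence. Rescale so that $v_n^2=q$; then $u\le1$. We have $\tau(q)=0$ and $S_{\tau(0)}=S_n$, and (\ref{V}) gives $m-1<R_{\tau(m)}\le m$ for $0\le m\le q$. Consider the filtration $(\F_{\tau(q-k)})_{0\le k\le q}$ and put
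$$
Y_k=S_{\tau(q-k)}-S_{\tau(q-k+1)},\qquad e_k=R_{\tau(q-k)}-(q-k)+1.
$$
By optional stopping this sequence is normalized, and $e_0=1$. On $\{\tau(m+1)\le l<\tau(m)\}$, condition (\ref{V}) gives
\begin{equation}\label{energy}
E_l\sum_{l<i\le\tau(m)}\sigma_i^2=R_l-E_lR_{\tau(m)}\le3.
\end{equation}
Let $U=\sum_{\tau(m+1)<i\le\tau(m)}\sigma_i^2$. Since $U^2\le2\sum_i\sigma_i^2\sum_{i'\ge i}\sigma_{i'}^2$, with both indices in this range, (\ref{energy}) shows that $E(U|\F_{\tau(m+1)})\le3$ and $E(U^2|\F_{\tau(m+1)})\le18$. By Rosenthal's inequality and (\ref{class}), the sequence $(Y_k)$ is regular.

Now $S_n-S_{\tau(m)}$ is the sum of the last $m$ variables $Y_k$. We may put any number of independent random signs, with $e_k=1$, in front of $Y_1$. So (\ref{block}) applies to the last $3N$ terms, for every $N=2^j\le q$. Summing over $j$ gives $\sum_{m\le q}\exp(c\sqrt m\Delta_{n,m})\le8q$ for some $c$. Replacing $c$ by $c/3$ and using Jensen's inequality ends the proof. \qed

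\pf{Theorem \ref{T2}} Suppose first that $(Y_k,e_k)_{k\in\Z}$ is stationary and regular, and keep the notation above. We claim that there are positive numbers $(\alpha_i)_{i\in\Z}$, not depending on $N$, with
\begin{equation}\label{alpha}
\sum_i\alpha_i^2\le C,\qquad2^{-1/8}\le\alpha_{i+1}/\alpha_i\le2^{1/8},
\end{equation}
such that, for $1\le t\le N/2$, $t\in I_i$ and every $\F_{2N}$-measurable $f$,
\begin{equation}\label{gain}
|\Lambda_t(f)|\le C\big(\alpha_i+(t/N)^{1/2}\big)\,t^{1/2}N^{1/4}\|f\|_{(2)}.
\end{equation}
Put $k=3N-t$, $\xi=(P_{t/2}f)'(M_k)$ and $K=t^{-1/2}N^{-1/4}\|f\|_{(2)}$. Write $\bar a_i=a_{k+1}(2^{i/2})$ and $\bar b_i=b_{k+1}(2^{i/2})$. By (\ref{k1}) and (\ref{transfer}),
\begin{equation}\label{ab}
|\Lambda_t(f)|\le t\sqrt N\big(|E\bar a_i\xi|+C\|\bar b_i\|_2K\big).
\end{equation}
The next two estimates say that $\xi$ is mostly determined about $t$ steps before time $k$:
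\begin{align}
\|\xi-E_{k-l}\xi\|_2&\le C(l/t)^{1/2}K&&(1\le l\le t),\label{near}\\
\|E_{k-l}\xi\|_2&\le C\big((t/l)^{1/2}+t^{-1/2}\big)K&&(t/2\le l\le N/2).\label{far}
\end{align}
To prove them, let $F=(P_{t/2}f)'$ and $\bar f=w_t*|f|$. We have $|F|\le Ct^{-1/2}\bar f$, $|F'|\le Ct^{-1}\bar f$ and $\bar f(y+z)\le(1+|z|/\sqrt t)^{3/2}\bar f(y)$. Therefore
$$
|F(y+z)-F(y)|^2\le Ct^{-1}\big(z^2/t+|z|^3/t^{3/2}\big)\bar f(y)^2.
$$
Take $y=M_{k-l}$ and $z=M_k-M_{k-l}$. Rosenthal's inequality gives $E_{k-l}|z|^3\le Cl^{3/2}$, and (\ref{near}) follows from (\ref{transfer}). Next, apply (\ref{lind}) to $F$, and use (\ref{k2}) and $|F-P_{e_k}F|\le Ct^{-3/2}\bar f$. This gives
\begin{align*}
|E_{k-l}\xi|\le{}&Ct^{-3/2}E_{k-l}\bar f(M_k)+Cl^{-1/2}(w_l*|f|)(M_{k-l})\\
&+C\sum_{s=0}^{l-1}(t+s)^{-2}E_{k-l}(w_{t+s}*|f|)(M_{k-s-1}),
\end{align*}
and (\ref{far}) also follows from (\ref{transfer}).

For $h\ge0$ let $\mathcal E_h=E_{k-[2^{h-1}]}$, $\Pi_h=\mathcal E_h-\mathcal E_{h+1}$ and $p_{h,i}=\|\Pi_h\bar a_i\|_2$. With $H=\min(2i,j-1)\ge i$, we have $\xi=\sum_{h\le H}\Pi_h\xi+E_{k-2^H}\xi$. Using (\ref{near}) for $h\le i$ and (\ref{far}) for $i<h\le H$, we get $\|\Pi_h\xi\|_2\le C2^{-|h-i|/2}K$. Moreover $\|E_{k-2^H}\xi\|_2\le C(2^{-i/2}+(t/N)^{1/2})K$. The $\Pi_h$ are orthogonal projections and $|\bar a_i|\le C$. So (\ref{ab}) gives (\ref{gain}) with $\alpha_i$ replaced by
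$$
\alpha_i'=2^{-i/2}+\|\bar b_i\|_2+\sum_{h\ge0}2^{-|h-i|/2}p_{h,i},\qquad i\ge0.
$$
By stationarity $\alpha_i'$ does not depend on $k$, so we may estimate these numbers with $k$ fixed. From the definitions, $\sum_i\bar b_i\le C$ and $\sum_i|\bar a_{i+1}-\bar a_i|\le C$ a.s. Hence $\sum_i\|\bar b_i\|_2^2\le C$. Also
$$
p_{h,i}^2=\|\mathcal E_h\bar a_i\|_2^2-\|\mathcal E_{h+1}\bar a_i\|_2^2
\le\|\mathcal E_h\bar a_i\|_2^2-\|\mathcal E_{h+1}\bar a_{i+1}\|_2^2+CE|\bar a_{i+1}-\bar a_i|.
$$
By telescoping, the sum of $p_{h,i}^2$ along each diagonal $h-i=\text{const}$ is at most $C$. Minkowski's inequality now gives $\sum_i\alpha_i'^2\le C$. The majorant $\alpha_i=\sum_{l\ge0}2^{-|i-l|/8}\alpha_l'$ (a frequency envelope, in Tao's terminology) satisfies (\ref{alpha}), and the claim is proved.

Fix $j$ and put $\beta_i=\alpha_i2^{(j-i)/4}$, so that $2^{-3/8}\le\beta_{i+1}/\beta_i\le2^{-1/8}$. Let $i_j$ be the largest $i\in\Z$ with $\beta_i\ge1$, and let $\eta_j=\alpha_{i_j}^2$. Since $1\le\beta_{i_j}<2^{3/8}$, each $i$ equals $i_j$ for at most two values of $j$. Hence $\sum_j\eta_j\le C$.

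Let $t\in I_i$. If $i>i_j$, then (\ref{gain}) and $\|f_t\|_{(2)}\le Ct^{-3/4}$ give
$$
|\Lambda_t(f_t)|\le C\beta_i+C(t/N)^{1/4}\le C2^{-(i-i_j)/8}+C(t/N)^{1/4}.
$$
If $i\le i_j$, then $(t/N)^{1/2}\le2\alpha_i$, and (\ref{gain}) and Lemma \ref{L3} give
$$
|\Lambda_t(f_{t,2})|\le C\alpha_i2^{(i-j)/4}\theta^{-1/2}\le C\eta_j\theta^{-1/2}2^{-(i_j-i)/8}.
$$
Insert these bounds, and the first two bounds of (\ref{three}), in (\ref{master}). We find
$$
\frac1{|A|}\sum_{m\in A}D_m\le C+C\sum_{l\ge0}\min\big(1,\eta_j\theta^{-1/2}2^{-l/8}\big)\le C\big(1+\log^+(\eta_j^2/\theta)\big).
$$
So the $l$-th largest $D_m$ is at most $C(1+\log^+(\eta_j^2N/l))$. For a small $c$, it follows that
\begin{equation}\label{wiener}
\frac1N\sum_{N<m\le2N}\big(e^{c(1+D_m)}-2\big)_+\le\frac2N\sum_{1\le l\le\eta_j^2N}\Big(\frac{\eta_j^2N}l\Big)^{1/2}\le4\eta_j^2.
\end{equation}

Now let $X$ satisfy (\ref{stat}). Since $\sigma\le\gamma$, there is a power of two $b\ge2$ with $2\gamma^2\le b\sigma^2<4\gamma^2$. Rescale so that $b\sigma^2=1$, and put $Y_k=S_{kb}-S_{(k-1)b}$, with the filtration $(\F_{kb})$. The variables $g_l=E_0S_{lb}^2-l$ satisfy $|g_l|\le1/2$ and $g_{l+1}=E_0(Y_1^2-1+g_l\circ T^b)$. A weak $L^2$ limit point $g$ of their Ces\`aro means satisfies $|g|\le1/2$ and $g=E_0(Y_1^2-1+g\circ T^b)$. Thus $(Y_k)$ is normalized, with $e_k=\frac12+g\circ T^{kb}$. The bound in (\ref{energy}) holds inside each block by (\ref{stat}), so $(Y_k)$ is regular as before.

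Let $n\ge b$ and $l=[n/b]\in I_j$. Since $E((S_n-M_l)^2|\F_{lb})\le2$, Chebyshev's inequality and (\ref{conc}) give
$$
|\mu(S_n\le x)-\mu(M_l\le x)|\le CEw_1(M_l-x)\le Cl^{-1/2}.
$$
Also $|\Phi_{n/b}-\Phi_l|\le C/l$. By stationarity, $\sigma\sqrt n\Delta_n/\gamma\le C(1+D_{3N-l})$. For $n<b$ we simply have $\sigma\sqrt n\Delta_n/\gamma\le2$. The map $n\mapsto l$ is $b$-to-one from $I_{j+\log_2b}$ onto $I_j$. Hence (\ref{wiener}) gives $\W(\lambda)\le2\sum_j\eta_j\le C$ if the constant in the definition of $\lambda_n$ is small enough. By convexity $\W(\varepsilon\lambda)\le\sqrt\varepsilon\,\W(\lambda)$ for $\varepsilon\le1$, so a smaller constant gives $\W(\lambda)\le1$. \qed

\pf{Lemma \ref{L1}} As $\nu_k$ annihilates $z^2$, we have $L_k\phi_t(y)=\int J(z)\,\nu_k(dz)$, where
$$
J(z)=\int_0^z(z-x)\big(\phi_t(y+x)-\phi_t(y)\big)dx.
$$
For $|z|\le r$, Taylor's formula gives $|J(z)-z^3\phi_t'(y)/6|\le Cz^4r^{-2}w_t(y)$. For $|z|>r$,
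$$
\int_{|x|\le|z|}\phi_t(y+x)\,dx\le C(|z|/r)^{3/2}(1+|y|/r)^{-3/2}.
$$
Indeed, the right side is bounded below if $|y|\le2|z|$, and the left side is at most $\mu(\sqrt t|Z|\ge|y|/2)$ otherwise. Hence $|J(z)|\le C|z|^{5/2}r^{-1/2}w_t(y)$ for $|z|>r$. This proves (\ref{k1}), and therefore (\ref{k2}) for $i=0$. The other cases follow from $L_k\phi_t^{(i)}=(L_k\phi_{t/2})*\phi_{t/2}^{(i)}$.

For (\ref{k3}), we integrate against $|\nu_k|$ the inequality
$$
|\Phi_t(y+z)-\Phi_t(y)-z\phi_t(y)|\le Cz^2(\sqrt t+|y|)^{-2}.
$$
It follows from Taylor's formula if $2|z|\le\sqrt t+|y|$, and from $0\le\Phi_t\le1$ and $\phi_t(y)\le C(\sqrt t+|y|)^{-1}$ otherwise. \qed

\pf{Lemma \ref{L2}} We may assume that the sequence is finite. Let $s\ge1$, and let $Q$ be the best constant in (\ref{conc}) over all $m\le k$, $x\in\R$ and $t\ge s$. It is finite because $w_t\le t^{-1/2}$. By (\ref{lind}) and (\ref{k2}), for $t\ge s$ the left side of (\ref{llt}) is at most
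\begin{equation}\label{self}
C\sum_{l=m+1}^k(t+k-l)^{-3/2}E_mw_{t+k-l}(M_{l-1}-x)\le CQ\,t^{-1/2}(k-m+t)^{-1/2}.
\end{equation}
Since $w_t\le Cw_t*\phi_{t+e_k}$, it follows that $Q\le C(1+Qs^{-1/2})$. If $s$ is a large enough constant, we get $Q\le2C$. For $1\le t<s$ the weights $w_t$ and $w_s$ are comparable, so (\ref{conc}) holds for all $t\ge1$. Then (\ref{self}) with $s=1$ gives (\ref{llt}). \qed

\pf{Lemma \ref{L3}} Let $s=t/2$. For $m\in A$ and $0\le k\le m$, put
$$
\psi_{k,m}(x)=\phi'_{s+m-k+e_k}(x-M_k-z_m),\qquad d_{k,m}=\psi_{k,m}-E_{k-1}\psi_{k,m}\quad(k\ge1).
$$
Define $f_{t,2}=|A|^{-1}\sum_{m\in A}\epsilon_m\sum_{k=1}^md_{k,m}$ and $f_{t,1}=f_t-f_{t,2}$. We have
\begin{align*}
\phi_s'(\cdot-M_m-z_m)-\sum_{k=1}^md_{k,m}={}&\big(\phi_s'(\cdot-M_m-z_m)-\psi_{m,m}\big)+\psi_{0,m}\\
&+\sum_{k=1}^m(E_{k-1}\psi_{k,m}-\psi_{k-1,m}).
\end{align*}
The first two terms on the right have norms $\|\cdot\|_{(1)}$ at most $Cs^{-3/2}$ and $CN^{-1/2}$. The $k$-th term of the sum equals $-L_k\phi'''_{s+m-k}(M_{k-1}+z_m-\cdot)$, whose norm is at most $C(s+m-k)^{-2}$ by (\ref{k2}). This gives the bound for $f_{t,1}$.

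In $L^2(dx)$, the distance from $\psi_{k,m}$ to the $\F_{k-1}$-measurable function $\phi'_{s+m-k}(\cdot-M_{k-1}-z_m)$ is at most $(|Y_k|+1)\|\phi''_{s+m-k}\|_{L^2}$. So $\|d_{k,m}\|_{(2)}\le C(s+m-k)^{-5/4}$. Terms with different $k$ are orthogonal, and Young's convolution inequality gives
$$
\|f_{t,2}\|_{(2)}^2\le\frac C{|A|^2}\sum_k\Big(\sum_{m\in A,\,m\ge k}(s+m-k)^{-5/4}\Big)^2
\le\frac C{|A|}\Big(\sum_{l\ge0}(s+l)^{-5/4}\Big)^2\le\frac C{|A|\sqrt t}.
$$
\qed

\pf{Theorem \ref{T3}} Let $\omega_j$ be the $j$-th term of the series $\W(\lambda)$. Put $h_j=1+[\omega_j^22^j]$ and $\eta_j=(h_j2^{-j})^{1/2}$, so that $\sum_j\eta_j<\infty$. If $n=2^j+s-1\in I_j$, monotonicity gives $\lambda_n\le\log(2+h_j/s)$. An integer valued sum of variance $n$ satisfies $2\Delta_n\ge\Phi(n^{-1/2})-\Phi(0)\ge cn^{-1/2}$. It is therefore enough to construct a sequence such that, for some $J$,
\begin{equation}\label{goal}
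\sqrt n\,\Delta_n\ge c\log(h_j/s)-C\qquad(n=2^j+s-1,\ \ j\ge J,\ \ 1\le s\le h_j).
\end{equation}
We shall take $\varepsilon=\sum_{j\ge J}\eta_j$ small. In particular $\varepsilon\le1/2$, so that $h_j\le2^j/4$ for $j\ge J$.

\medskip
{\em Construction.} Let $\mathcal P$ be the weakly compact set of stationary laws on $\{0,\pm1,\pm2\}^{\Z}$ for which $E_0X_1=0$ and $E_0X_1^2=1$, in the natural filtration. Put $W_k=X_{-k+1}+\dots+X_0$. By (\ref{conc}), every law in $\mathcal P$ satisfies
\begin{equation}\label{atom}
\mu(W_k=x\,|\,\F_{-k})\le Ck^{-1/2}.
\end{equation}
For $|a|\le1$ let $\pi_a(0)=1/2$, $\pi_a(\pm1)=(1\mp a)/6$ and $\pi_a(\pm2)=(1\pm a)/12$. The first three moments of $\pi_a$ are $0$, $1$ and $a$. For $j\ge J$ define
$$
A_j=\{|W_{2^j}|\le\sqrt{h_j}\},\qquad G_{j,s}=\sum_{t=s}^{h_j}\phi_t''(W_{2^j-t}).
$$
Let $a=\operatorname{sign}G_{j,1}$, where $j\ge J$ is the first index for which $A_j$ occurs, and let $a=0$ if there is none.

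Let $a^l$ be defined in the same way from the indices $j\le l$. It depends on finitely many coordinates, so there is a stationary Markov chain of finite order under which $X_1$ has conditional law $\pi_{a^l}$. Its law belongs to $\mathcal P$. By (\ref{atom}), $\mu(a^l\ne a)\le C\sum_{j>l}\eta_j$ uniformly on $\mathcal P$. Hence, under any weak limit point of these chains, $X_1$ has conditional law $\pi_a$ given $\F_0$. Invariant sets belong to $\F_0$ up to null sets, so almost every ergodic component has the same property. We choose such a component.

Fix $j\ge J$, and write $N=2^j$, $h=h_j$, $G_s=G_{j,s}$ and $n=N+s-1$.

\medskip
{\em Reduction to a correlation.} For bounded increments, $b_1(r)+|a_1(r)-a/6|\le Cr^{-1/2}$. Convolving (\ref{k1}), at time $v/2$, with $\phi'_{v/2}$ gives $|L_1\phi_v'-a\phi_v''/6|\le Cv^{-5/4}w_v$. By (\ref{lind}), (\ref{conc}) and stationarity, for $\tau\ge1$,
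\begin{equation}\label{expansion}
E\Phi_{\tau+1}(S_n)-\frac12=\frac16\sum_{k=0}^{n-1}E\,a\,\phi''_{\tau+n-k}(W_k)+O(\tau^{-1/4}n^{-1/2}).
\end{equation}
The left side is at most $\Delta_n$ in absolute value. Subtract the case $\tau=h$ from the case $\tau=s$, and put $k=N-t$. The functions in the sum become
$$
\phi''_{t+2s-1}-\phi''_{t+h+s-1},\qquad2-s\le t\le N,
$$
and we replace them by $\phi_t''\ind{s\le t\le h}$. By (\ref{conc}), $E|\phi_v^{(i)}(W_{N-t})|\le Cv^{-i/2}N^{-1/2}$ for $v\ge\max(t,1)$. Using this with $i=2,4$, we see that the error in the term $t$ is at most $CN^{-1/2}$ times
$$
1/s\quad(t<s),\qquad s/t^2+1/h\quad(s\le t\le h),\qquad h/t^2\quad(t>h).
$$
These numbers have a bounded sum. Therefore
\begin{equation}\label{corr}
12\Delta_n\ge E(aG_s)-CN^{-1/2}.
\end{equation}

Let $i\ne j$ and $1\le t\le h$. The larger of $N-t$ and $2^i$ is at least $3/2$ times the smaller. Two applications of (\ref{atom}) give $\mu(W_{N-t}=x,\,W_{2^i}=y)\le C(N2^i)^{-1/2}$, whence $E|\phi_t''(W_{N-t})|\ind{A_i}\le C\eta_it^{-1}N^{-1/2}$. Outside $\bigcup_{i\ne j}A_i$ we have $a=\ind{A_j}\operatorname{sign}G_1$. So
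\begin{equation}\label{others}
\sqrt N\,E(aG_s)\ge\sqrt N\,E(\ind{A_j}G_s\operatorname{sign}G_1)-C\varepsilon\big(1+\log(h/s)\big).
\end{equation}
Next, for $r\ge1$ and $1\le t\le h$,
\begin{equation}\label{local}
\begin{split}
\sqrt N\,E|\phi_t''(W_{N-t})|\ind{|W_N|\le r}&\le Crt^{-3/2},\\
\sqrt N\,E|\phi_t''(W_{N-t})|\ind{|W_N|>r}&\le Cr^{-2}.
\end{split}
\end{equation}
The first bound is immediate from (\ref{atom}). For the second, bound the indicator by $2r^{-2}(W_{N-t}^2+(W_N-W_{N-t})^2)$, condition on $\F_{t-N}$, and use (\ref{atom}) together with $\sum_{x\in\Z}(x^2+t)|\phi_t''(x)|\le C$. We apply (\ref{local}) with $r=\sqrt s$, to $G_s$ on $\{|W_N|\le\sqrt s\}$ and to $G_1-G_s$ on the complement. This gives
\begin{equation}\label{shells}
\sqrt N\,E(\ind{A_j}G_s\operatorname{sign}G_1)\ge\sqrt N\,E|G_1|\ind{\sqrt s<|W_N|\le\sqrt h}-C.
\end{equation}

\medskip
{\em Contribution of one scale.} We claim that there are absolute constants $c,r_0$ such that, for every law in $\mathcal P$ and all $N$ and $h\le N/4$,
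\begin{equation}\label{scale}
\sqrt N\,E|G_1|\ind{r<W_N\le2r}\ge c\qquad(r_0\le r\le\sqrt h/r_0).
\end{equation}
Summing (\ref{scale}) over the powers of two $r$ in $[r_0\sqrt s,\sqrt h/r_0]$ bounds (\ref{shells}) below by $c\log(h/s)-C$. With (\ref{corr}) and (\ref{others}), this proves (\ref{goal}) once $\varepsilon$ is small enough.

Suppose that the claim is false. Then the left side of (\ref{scale}) tends to $0$ along a sequence of laws and parameters with $r\to\infty$ and $h/r^2\to\infty$. Shift time by $N$, so that $W_{N-t}$ becomes $S_N-S_t$. Fix $\kappa>1$ and a smooth nonzero function $g$, supported in $(1,2)$, with $0\le g\le1$. Put $m=[\kappa r^2]=o(N)$ and
$$
H(x)=g(x/r)\sum_{r^2/\kappa\le t\le m}\phi_t''(x-S_t).
$$
By (\ref{local}), $\limsup\sqrt N\,E|H(S_N)|\le C\kappa^{-1/2}$. The function $H$ is $\F_m$-measurable and supported in $[r,2r]$, with $|H|\le C'/r$ and $|H'|\le C'/r^2$. Here $C'$ denotes constants depending on $\kappa$ and $g$. It follows that $|H-P_rH|\le C'r^{-1/2}w_{r^2}$, and Lemma \ref{L2} gives
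$$
|E_mH(S_N)-P_{N-m+r}H(S_m)|\le C'(rN)^{-1/2}.
$$
Since $r/\sqrt N\to0$ and $S_m/\sqrt N\to0$ in probability, $\sqrt{2\pi N}E_mH(S_N)-\int H$ tends to $0$ in $L^1$. Hence $\limsup E|\int H|\le C\kappa^{-1/2}$. By the invariance principle,
$$
\int H=r^{-2}\sum_{r^2/\kappa\le t\le m}P_{t/r^2}g''(S_t/r)\ \longrightarrow\ \int_{1/\kappa}^\kappa P_tg''(B_t)\,dt\quad\text{in law}.
$$
As $\|P_tg''\|_\infty=O((1+t)^{-3/2})$, letting $\kappa\to\infty$ gives $\int_0^\infty P_tg''(B_t)\,dt=0$ a.s. Multiply by $B_v$ and take expectations. Gaussian integration by parts yields $\int_0^\infty\min(t,v)P_{2t}g'''(0)\,dt=0$ for all $v>0$. Differentiating twice in $v$, we get $\int g\,\phi_{2v}'''=0$. This is impossible for $v<1/6$, because $\phi_{2v}'''<0$ on $[1,2]$. The claim follows. \qed

\pf{Theorem \ref{T4}} (i) Here constants depend on $p$ and $\beta$. As in the proof of Theorem \ref{T1}, it suffices to bound the right side of (\ref{master}) for $A=\{N+1,\dots,2N\}$ and a sequence with $e_k=0$ and $E|Y_k|^p\le\beta$. Since $E_{k-1}Y_k^2=1$, Jensen's inequality gives $E\rho_k^{p-2}\le C$.

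Lemma \ref{L2} is no longer available. We recover it above a random scale, a device familiar from stochastic homogenization. Fix $\varepsilon>0$ and $\kappa$ with $1/2<\kappa<(p-2)(1/2-\varepsilon)$. The letters $d,d'$ denote elements of $\{1,2,4,\dots\}$. Put
$$
J_{k,d}=\{l\ge1:\ k-2d<l\le k-d\},\qquad
\Omega_{k,d}=\bigcap_{d'\ge d}\Big\{\sum_{l\in J_{k,d'}}\rho_l\le d'^{\,3/2-\varepsilon}\Big\}.
$$
By the inequalities of Markov and Minkowski, $\mu(\Omega_{k,d}^c)\le Cd^{-(p-2)(1/2-\varepsilon)}$. We first show that, for $m\le k$,
\begin{equation}\label{killed}
E_m\ind{\Omega_{k,d}}w_d(M_k-x)\le C(k-m+d)^{-1/2}.
\end{equation}
Fix $m$ and $k$. We may assume $d\le k-m$. By Doob's inequality and the bound for $w_d(x+y)$,
\begin{equation}\label{doob}
E_l\max_{l\le l'\le l+d}w_d(M_{l'}-x)\le Cw_d(M_l-x).
\end{equation}
Since $\Omega_{k,d}\in\F_{k-d}$, it is enough to bound $Q_d=\sup_x\|E_m\ind{\Omega_{k,d}}w_d(M_{k-d}-x)\|_\infty$.

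Let $\chi_l$ be the indicator of the event defined like $\Omega_{k,d}$, but with $\rho_{l'}$ replaced by $0$ for $l'>l$. The sequence $(\chi_l)$ is predictable and nonincreasing, and $\chi_{k-d}=\ind{\Omega_{k,d}}$. By (\ref{k2}), for $m<l\le k-d$,
$$
E_{l-1}\chi_l\phi_{k-l}(M_l-x)\le\chi_{l-1}\phi_{k-l+1}(M_{l-1}-x)+\frac{C\chi_l\rho_l}{(k-l)^{3/2}}\,w_{k-l}(M_{l-1}-x).
$$
We apply $E_m$ and sum over $l$. For $d'\ge d$ we have $\sum_{l\in J_{k,d'}}\chi_l\rho_l\le d'^{\,3/2-\varepsilon}\ind{\Omega_{k,2d'}}$. By (\ref{doob}), the block $J_{k,d'}$ contributes at most $Cd'^{-\varepsilon}Q_{2d'}$ if $2d'\le k-m$. The one remaining block contributes at most $C(k-m)^{-1/2}$. Using $w_d\le Cw_d*\phi_d$, we obtain
$$
Q_d\le C(k-m)^{-1/2}+C\sum_{d<d'\le k-m}d'^{-\varepsilon}Q_{d'}.
$$
Downward induction gives $Q_d\le C(k-m)^{-1/2}\prod_{d'}(1+Cd'^{-\varepsilon})$, which proves (\ref{killed}).

Consider the occupation sums
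$$
Z_d(x)=N^{-1/2}\sum_{m\in A}\ind{\Omega_{m,d}}w_d(x-M_m-z_m).
$$
We follow Kac's moment method. For an integer $s\ge1$, expand $Z_d(x)^s$, order the indices, and apply (\ref{killed}) $s-1$ times, starting from the largest index. Integrating the last factor in $x$ gives $E\int Z_d^s\le C_s\sqrt N$. Since $Z_d^s\le C_sw_d*Z_d^s$, another use of (\ref{killed}) shows that
\begin{equation}\label{kac}
E\ind{\Omega_{k,d}}Z_d(M_k)^s\le C_s\qquad(k\ge5N/2).
\end{equation}
Let $k\ge5N/2$ and $1\le t\le d<2t$, and put
$$
\Xi=N^{-1/2}\sum_{m\in A}\ind{(\Omega_{m,d}\cap\Omega_{k,d})^c}\,w_t(M_k-M_m-z_m).
$$
Split each term according to the first $d'>d$ for which $\Omega_{m,d'}\cap\Omega_{k,d'}$ occurs, and use $w_t\le(d'/t)^{1/2}w_{d'}$. By (\ref{killed}), and then by (\ref{kac}) and H\"older's inequality,
\begin{align}
E\,\Xi&\le\sum_{d'>d}\Big(\frac{d'}t\Big)^{1/2}\Big(E\ind{\Omega_{k,d'}\setminus\Omega_{k,d'/2}}Z_{d'}(M_k)+\frac CN\sum_{m\in A}\mu(\Omega_{m,d'/2}^c)\Big)\notag\\
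&\le C\sum_{d'>d}(d'/t)^{1/2}d'^{-\kappa}\le Ct^{-\kappa}.\label{bad}
\end{align}
With $k=3N$ and $t=1$, (\ref{kac}) and (\ref{bad}) bound the middle term of (\ref{master}).

Now take $k=3N-t$ with $t\le N/2$, and put $\zeta=\sqrt{tN}\,(w_t*|f_t|)(M_k)$. By (\ref{killed}) and Lemma \ref{L3},
$$
E\ind{\Omega_{k,d}}\zeta\le C\big(t^{-1/2}+(t/N)^{1/4}\big).
$$
The variable $t\sqrt N|L_{k+1}P_{t/2}f_t(M_k)|$ is at most $C\rho_{k+1}\zeta$, by (\ref{k2}). It is also at most $C\sqrt t\,\Xi+C\rho_{k+1}\ind{\Omega_{k,d}}Z_d(M_k)$, by (\ref{k3}) for the indices $m$ counted in $\Xi$ and by (\ref{k2}) for the others. Hence
$$
|\Lambda_t(f_t)|\le Ct^{1/2-\kappa}+CE\,\rho_{k+1}\ind{\Omega_{k,d}}\min\big(\zeta,Z_d(M_k)\big).
$$
Let $\vartheta=(p-3)/(2p-4)$, and bound the minimum by $\zeta^\vartheta Z_d(M_k)^{1-\vartheta}$. H\"older's inequality with exponents $p-2$, $1/\vartheta$, $1/\vartheta$ gives
$$
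|\Lambda_t(f_t)|\le Ct^{1/2-\kappa}+C\big(t^{-1/2}+(t/N)^{1/4}\big)^\vartheta.
$$
So $\sum_{t\le N/2}|\Lambda_t(f_t)|/t\le C$, and (i) is proved.

\medskip
(ii) Fix $0<\kappa<1$, and let $p_0>0$ be the probability that $\max_{t\le2}|B_t|\le\sqrt\kappa/2$. With $W_k$ as in the proof of Theorem \ref{T3}, let $A=\{\max_{k\le2N}|W_k|\le\sqrt{\kappa N}/2\}$. Given the past, let $X_1$ be a symmetric sign outside $A$. On $A$, let it have the two-point law with first three moments $0$, $1$ and $1/p_0$. These rules define a finite Markov chain of order $2N$, and we take a stationary ergodic version of it.

The increments are bounded independently of $N$, so $\mu(A)\to p_0$ as $N\to\infty$, by the invariance principle. The two-point law has absolute third moment at most $2+1/p_0$. Hence $E|X_1|^3\le4$ for large $N$. Apply (\ref{expansion}) with $a=\ind A/p_0$ and $\tau=\kappa N$; the constant in its remainder now depends on $\kappa$. On $A$ we have $-\phi_v''(W_k)\ge cv^{-3/2}$ for $v\ge\kappa N$ and $k\le2N$. Therefore $\sqrt n\Delta_n\ge c\kappa^{-1/2}-o(1)$ as $N\to\infty$, uniformly in $N\le n\le2N$, with $c$ absolute. It remains to choose $\kappa$ small and then $N$ large. \qed

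\end{document}
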